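\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bn}{{\bf n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE RELATIVE ASYMPTOTICS OF MULTIPLE
ORTHOGONAL POLYNOMIALS FOR NIKISHIN SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
L\'opez Garc\'ia and L\'opez Lagomasino proved that, when the
generating measures of a Nikishin system are multiplied by
polynomials, the quotient of the new and the old multiple orthogonal
polynomials converges. Their proof is built on the ratio asymptotics
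for Nikishin systems. We give a short proof that bypasses that
theorem. It uses two Wronskians, the maximum principle and
Liouville's theorem, and the only asymptotic result it quotes is the
scalar Denisov--Rakhmanov theorem for varying measures. The same
argument allows any holomorphic multipliers without zeros, and needs
no extra condition on the multi-indices when they are complex.
\end{abstract}

\section{Introduction}

For a complex measure $\mu$ with compact support in $\mathbb{R}$,
write
\[
\Ca[\mu](z)=\int\frac{d\mu(x)}{z-x}\,.
\]
Let $\mu_1,\ldots,\mu_m$ be carried by compact intervals
$\Delta_1,\ldots,\Delta_m$ with $\Delta_k\cap\Delta_{k+1}=\emptyset$.
Put $\mu_{k,k}=\mu_k$ and $\mu_{k,j}=\Ca[\mu_{k+1,j}]\,\mu_k$ for
$k<j$. The measures $\mu_{1,1},\ldots,\mu_{1,m}$ form the {\em
Nikishin system} $\mathcal{N}(\mu_1,\ldots,\mu_m)$, see \cite{Nik}.

Throughout, $\sigma_k$ is a finite real measure of constant sign
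with compact support $E_k$, and $\Delta_k$ is the convex hull of
$E_k$. We assume that $E_k$ is the union of an interval
$\wt\Delta_k=[a_k,b_k]$, $a_k<b_k$, where $|\sigma_k'|>0$ almost
everywhere, and a set with no accumulation point outside
$\wt\Delta_k$. Let $p_k$ be holomorphic and free of zeros in a
neighborhood of $\Delta_k$, and set
\[
(s_1,\ldots,s_m)=\mathcal{N}(\sigma_1,\ldots,\sigma_m),\qquad
(\wt s_1,\ldots,\wt s_m)=\mathcal{N}(p_1\sigma_1,\ldots,p_m\sigma_m).
\]
For $\bn=(n_1,\ldots,n_m)\in\mathbb{Z}_+^m$, denote by $Q_\bn$ and
$\wt Q_\bn$ the monic polynomials of least degree for which
\begin{equation}\label{orth}
\int x^\nu Q_\bn\,ds_k=0,\qquad \int x^\nu \wt Q_\bn\,d\wt s_k=0,
\qquad 0\le\nu<n_k,\quad 1\le k\le m.
\end{equation}
Both degrees are at most $|\bn|=n_1+\cdots+n_m$.

L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL} found the limit of
$\wt Q_\bn/Q_\bn$ for polynomial and rational $p_k$. They expand
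$p_1\cdots p_m\wt Q_\bn$ in unperturbed polynomials with shifted
multi-indices and apply the ratio asymptotics for Nikishin systems
\cite{ALR,AG}. That theorem rests in turn on interlacing of zeros,
on the scalar ratio and relative asymptotics for varying measures
\cite{BCL}, and on a system of boundary value problems. Later
\cite{LL2}, the same authors used a fixed point theorem to treat
nonnegative weights $p_k$ that need not be analytic, for $m=2$ and
$E_k=\Delta_k$. We know of no proof of the main theorem of \cite{LL}
other than the original one.

As in \cite{LL}, let
\[
\mathbb{Z}_+^m(\circledast)=\{\bn\in\mathbb{Z}_+^m:\ n_k\le n_j+1
\mbox{ whenever } j<k\}.
\]
A set is an {\em attractor} of the zeros of a sequence of
polynomials if each of its neighborhoods eventually contains all
their zeros. A point is a {\em $1$ attraction point} if each
sufficiently small disk centered at it eventually contains exactly
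one zero, counting multiplicity. We prove the following.

\begin{theo}\label{main}
Let $\Lambda\subset\mathbb{Z}_+^m(\circledast)$ be a sequence of
distinct multi-indices on which $n_1-n_m\le C$ for some constant
$C$. There is a function $\mathcal{F}$, holomorphic and without
zeros in $\Cb\setminus\wt\Delta_1$, such that
\begin{equation}\label{limit}
\lim_{\bn\in\Lambda}\frac{\wt Q_\bn(z)}{Q_\bn(z)}=\mathcal{F}(z),
\qquad z\in\Cb\setminus E_1,
\end{equation}
uniformly on compact subsets. Moreover, $\deg\wt Q_\bn=|\bn|$ for
all but finitely many $\bn\in\Lambda$, the set $E_1$ is an attractor
of the zeros of $\{\wt Q_\bn\}$, and every point of
$E_1\setminus\wt\Delta_1$ is a $1$ attraction point of these zeros.
\end{theo}

This contains Theorem 1.1 of \cite{LL}. There the $p_k$ are monic
polynomials with no zeros on $\bigcup_j\Delta_j$ and, unless they
are real, it is also required that
$n_k+\deg(p_{j+1}\cdots p_k)\le n_j+1$ for $j<k$. The explicit
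expression of $\mathcal{F}$ in that case is recovered in
(\ref{formula}). All limits of functions below are uniform on
compact subsets of the region indicated.

The proof compares the two systems at the same multi-index, so no
shifted multi-indices, interlacing or tracking of signs are needed.
Its main step is the exact identity (\ref{rep}) for the quotients of
the second type functions. This identity gives both the compactness
of the quotients and the equations satisfied by their limits. The
Wronskians behind it are a familiar device from the Riemann--Hilbert
description of orthogonal polynomials \cite{FIK}, where one removes
a jump by multiplying by the inverse of a known solution. The plan
of extracting a limit and identifying it by a uniqueness theorem
comes from \cite{ALR,AG,LL}.

Section 2 contains four elementary lemmas. Section 3 states the
scalar theorem that we quote and applies it to the unperturbed
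system. Theorem \ref{main} is proved in Section 4.

\section{Some lemmas}

Fix $\bn\in\mathbb{Z}_+^m(\circledast)$; we usually omit it from the
notation. The sets $\Delta_k,\wt\Delta_k,E_k,U_k$ are taken to be
empty for $k=0$ and $k=m+1$. For $1\le k\le m$, let $U_k$ be the
open $\varepsilon$-neighborhood of $\Delta_k$. Here $\varepsilon$ is
independent of $\bn$ and so small that
$\overline U_k\cap\overline U_{k+1}=\emptyset$ and $p_k$ is
holomorphic and without zeros on $\overline U_k$. If $\mu$ is
carried by $\Delta_k$ and $f$ is holomorphic in an open set
containing $\Delta_k$, then
\begin{equation}\label{comm}
f(z)\,\Ca[\mu](z)-\Ca[f\mu](z)=\int\frac{f(z)-f(x)}{z-x}\,d\mu(x)
\end{equation}
is holomorphic in that set.

The second type functions are $\Psi_0=Q_\bn$,
$\wt\Psi_0=\wt Q_\bn$ and
\[
\Psi_k=\Ca[\Psi_{k-1}\sigma_k],\qquad
\wt\Psi_k=\Ca[\wt\Psi_{k-1}p_k\sigma_k],\qquad 1\le k\le m.
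\]
The first two lemmas are due to Gonchar, Rakhmanov and Sorokin
\cite{GRS}. We include their short proofs.

\begin{lem}\label{decay}
For $1\le k\le m$, both $\Psi_k$ and $\wt\Psi_k$ are
$\mathcal{O}(z^{-n_k-1})$ at infinity.
\end{lem}

{\bf Proof.} It suffices to treat $\wt\Psi_k$. Put
$\mu_k=p_k\sigma_k$. We show by induction on $k$ that
\begin{equation}\label{ind}
\int x^\nu\wt\Psi_{k-1}\,d\mu_{k,j}=0,\qquad \nu<n_j,\quad k\le j\le m;
\end{equation}
the case $j=k$ is the lemma. For $k=1$ this is (\ref{orth}). If it
holds for $k$, then (\ref{comm}) gives
$z^\nu\wt\Psi_k=\Ca[x^\nu\wt\Psi_{k-1}\mu_k]$ for $\nu\le n_k$. This
range includes all $\nu<n_j$ with $j>k$. For such $\nu$, Fubini's
theorem yields
\[
\int t^\nu\wt\Psi_k(t)\,d\mu_{k+1,j}(t)
=-\int x^\nu\wt\Psi_{k-1}(x)\,d\mu_{k,j}(x)=0,
\]
which is (\ref{ind}) for $k+1$. \hfill $\Box$

\medskip
Set $N_k=n_k+\cdots+n_m$ and $Q_0=Q_{m+1}=1$.

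\begin{lem}\label{zeros}
For $1\le k\le m$, the function $\Psi_{k-1}$ has exactly $N_k$ zeros
in $\C\setminus\Delta_{k-1}$. They are simple and lie in $\Delta_k$.
Let $Q_k$ be the monic polynomial with these zeros, so that
$Q_1=Q_\bn$. Then
\[
\rho_k=\frac{\Psi_{k-1}}{Q_kQ_{k+1}}\,\sigma_k
\]
has constant sign, $Q_k$ is its monic orthogonal polynomial of
degree $N_k$, and
\begin{equation}\label{fact}
\Psi_k=Q_{k+1}L_k,\qquad\mbox{where}\quad L_k=\Ca[Q_k\rho_k].
\end{equation}
The function $\Psi_m$ has no zeros in $\C\setminus\Delta_m$.
\end{lem}

{\bf Proof.} Each $\Psi_k$ is real on $\mathbb{R}\setminus\Delta_k$.
By induction, none vanishes identically, because $E_k$ is infinite.
Let $z_k$ be the number of zeros of $\Psi_{k-1}$ in
$\C\setminus\Delta_{k-1}$, and let $y_k\le z_k$ be its number of
sign changes in $\Delta_k$.

Take a real polynomial $W$, without zeros on $\Delta_k$, such that
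$\Psi_k/W$ is holomorphic in $\C\setminus\Delta_k$. Then
\begin{equation}\label{div}
\Psi_k/W=\Ca[\Psi_{k-1}\sigma_k/W],
\end{equation}
since the difference is entire by (\ref{comm}) and vanishes at
infinity. By Lemma \ref{decay}, the measure $\Psi_{k-1}\sigma_k/W$
annihilates the polynomials of degree less than $n_k+\deg W$. Hence
$y_k\ge n_k+\deg W$, and therefore $y_k\ge n_k+z_{k+1}$. Thus
\[
|\bn|\ge z_1\ge y_1\ge n_1+z_2\ge n_1+y_2\ge\cdots\ge|\bn|+z_{m+1},
\]
and equality holds throughout. This proves the statements on the
zeros, and so $\rho_k$ has constant sign. The choice $W=Q_{k+1}$
gives (\ref{fact}) and the orthogonality. \hfill $\Box$

\medskip
Let $Q_k^+$ be the monic orthogonal polynomial of degree $N_k+1$ for
the same measure $\rho_k$. Put $L_k^+=\Ca[Q_k^+\rho_k]$,
$\kappa_k=\int Q_k^2\,d\rho_k\neq0$, and
\[
h_k=\frac{Q_kL_k}{\kappa_k},\qquad u_k=\frac{Q_k^+}{Q_k},\qquad
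v_k=\frac{L_k^+}{L_k}.
\]
Apply (\ref{comm}) and orthogonality to the products $Q_kL_k$,
$Q_kL_k^+$ and $Q_k^+L_k$. This gives
\begin{equation}\label{huv}
h_k=\frac{\Ca[Q_k^2\rho_k]}{\kappa_k},\qquad
v_kh_k=\frac{\Ca[Q_kQ_k^+\rho_k]}{\kappa_k},\qquad
(u_k-v_k)h_k=1.
\end{equation}
In particular $L_k\sim\kappa_kz^{-N_k-1}$, so $\Psi_k$ vanishes at
infinity to order exactly $n_k+1$ for $k\ge1$. Together with the two
lemmas, this shows that the quotients
\[
g_k=\wt\Psi_k/\Psi_k,\qquad 0\le k\le m,
\]
are holomorphic in $\Cb\setminus(\Delta_k\cup\Delta_{k+1})$,
infinity included. The next lemma is the main step.

\begin{lem}\label{key}
For $1\le k\le m$, the functions
\begin{equation}\label{ab}
\alpha_k=(g_ku_k-p_kg_{k-1}v_k)\,h_k,\qquad
\beta_k=(p_kg_{k-1}-g_k)\,h_k
\end{equation}
extend holomorphically to $\overline U_k$, and in
$\overline U_k\setminus E_k$
\begin{equation}\label{rep}
p_kg_{k-1}=\alpha_k+\beta_ku_k,\qquad g_k=\alpha_k+\beta_kv_k.
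\end{equation}
\end{lem}

{\bf Proof.} Put $X=p_kg_{k-1}Q_k$ and
$Y=g_kL_k=\wt\Psi_k/Q_{k+1}$. By Lemma \ref{zeros}, $X$ is
holomorphic on $\overline U_k$, and
$X\rho_k=\wt\Psi_{k-1}p_k\sigma_k/Q_{k+1}$. Write $\equiv$ for
equality modulo functions holomorphic on $\overline U_k$. By
(\ref{comm}),
\[
Y\equiv\Ca[X\rho_k]\equiv X\,\Ca[\rho_k],\qquad
L_k\equiv Q_k\,\Ca[\rho_k],\qquad L_k^+\equiv Q_k^+\,\Ca[\rho_k].
\]
Hence $\Ca[\rho_k]$ cancels in the two Wronskians:
\[
\kappa_k\alpha_k=YQ_k^+-XL_k^+\equiv0,\qquad
\kappa_k\beta_k=XL_k-YQ_k\equiv0.
\]
Solving (\ref{ab}) with the help of $(u_k-v_k)h_k=1$ gives
(\ref{rep}). \hfill $\Box$

\medskip
We now describe the limiting form of (\ref{rep}). Let
$R_k(z)=\sqrt{(z-a_k)(z-b_k)}$ be the branch in
$\C\setminus\wt\Delta_k$ that behaves like $z$ at infinity, and let
$D_k=\Cb\setminus(\wt\Delta_k\cup\wt\Delta_{k+1})$. Call
$G=(G_0,\ldots,G_m)$ a {\em solution} if each $G_k$ is holomorphic
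in $D_k$ and, for $1\le k\le m$, there are $A_k,B_k$ holomorphic in
$U_k$ with
\begin{equation}\label{sol}
p_kG_{k-1}=A_k+B_kR_k,\qquad G_k=A_k-B_kR_k\qquad\mbox{in }
U_k\setminus\wt\Delta_k.
\end{equation}
Solutions form a vector space, and their components are bounded.

\begin{lem}\label{unique}
The components of a nonzero solution are bounded away from zero.
Consequently, at most one solution satisfies $G_0(\infty)=1$.
\end{lem}

{\bf Proof.} The product $G_{k-1}G_k=(A_k^2-B_k^2R_k^2)/p_k$ is
holomorphic in $U_k$. A point $x$ cannot lie in two consecutive
intervals $\wt\Delta_k$. So the factors of $\Pi=G_0\cdots G_m$ that
may be singular at $x$ fall into disjoint pairs $G_{k-1}G_k$, with
$x\in\wt\Delta_k$. Thus $\Pi$ is holomorphic on $\Cb$, hence
constant.

If $\Pi=0$, some component vanishes identically. Since $R_k$ changes
sign across $\wt\Delta_k$, either of the identities
$A_k\pm B_kR_k=0$ forces $A_k=B_k=0$. So the neighboring components
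vanish too, and $G=0$. If $\Pi\ne0$, each factor is bounded away
from zero because the others are bounded. For the last assertion,
subtract two normalized solutions. \hfill $\Box$

\section{Known asymptotic properties}

We quote the following scalar result of Barrios Rolan\'ia, de la
Calle Ysern and L\'opez Lagomasino \cite{BCL}, written here for
monic polynomials. It extends the theorems of Rakhmanov \cite{Rak}
and Denisov \cite{Den} to varying measures.

\begin{pro}\label{bcl}
Let $\sigma$ be a finite positive measure whose compact support is
the union of $[a,b]$, where $\sigma'>0$ almost everywhere, and a set
with no accumulation point outside $[a,b]$. Let $\Delta$ be the
convex hull of the support. Suppose that the positive continuous
functions $f_j$ converge uniformly on $\Delta$ to a positive
function, and that the real polynomials $W_j$, $\deg W_j\le2j$, have
their zeros in a fixed compact set disjoint from $\Delta$. Let
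$P_{j,l}$ be the monic orthogonal polynomial of degree $l$ for
$\tau_j=f_j\sigma/|W_j|$. Then, for each fixed $r\in\mathbb{Z}$, as
$j\to\infty$:
\begin{itemize}
\item[\rm(a)] $P_{j,j+r+1}/P_{j,j+r}\to
\frac12\big(z-\frac{a+b}2+\sqrt{(z-a)(z-b)}\,\big)$ in
$\C\setminus\Delta$;
\item[\rm(b)] the measures $P_{j,j+r}^2\,\tau_j$, normalized to have
mass one, converge weakly to the measure
$dx/\big(\pi\sqrt{(b-x)(x-a)}\,\big)$ on $[a,b]$.
\end{itemize}
\end{pro}

For (b), which is a standard consequence of (a) and the three-term
recurrence, see Corollary 3 in \cite{BCL}.

From now on $\bn$ runs through $\Lambda$. The next two lemmas
concern only the unperturbed system. The limit of $h_k$ and the
behavior of the zeros are known from Lemma 3.3 of \cite{AG}; we
derive what we need from Proposition \ref{bcl}.

\begin{lem}\label{scalar}
For $1\le k\le m$, with $c_k=(a_k+b_k)/2$, we have in
$\C\setminus E_k$
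\begin{equation}\label{lims}
h_k\to\frac1{R_k},\qquad u_k\to\frac{z-c_k+R_k}2,\qquad
v_k\to\frac{z-c_k-R_k}2.
\end{equation}
\end{lem}

{\bf Proof.} We use induction on $k$, with $h_0=1$. By (\ref{fact}),
$\rho_k$ is a nonzero constant multiple of
\[
\frac{|h_{k-1}|\,|\sigma_k|}{|Q_{k-1}Q_{k+1}|},
\]
and such a constant does not affect $h_k,u_k,v_k$. The functions
$|h_{k-1}|$ are positive on $\Delta_k$ and converge there uniformly
to a positive function. The zeros of the denominator lie in
$\Delta_{k-1}\cup\Delta_{k+1}$. Since $n_m-1\le n_i\le n_1+1$ for
all $i$, we have $N_k\to\infty$, and
$\deg(Q_{k-1}Q_{k+1})\le2(N_k+d)$ for a fixed integer $d\ge0$. So
Proposition \ref{bcl} applies with $j=N_k+d$ and $r=-d$. (It is
enough to consider subsequences on which $N_k$ increases strictly.
For the missing values of $j$, take $W_j=1$ and let $f_j$ be the
limit function.)

By (\ref{huv}) and (b), $h_k\to1/R_k$ in $\C\setminus E_k$. The
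minimal property of $Q_k^+$ in $L^2(|\rho_k|)$ gives
$\|Q_k^+\|\le\|xQ_k\|$. Hence (\ref{huv}) and the Cauchy--Schwarz
inequality give
\[
|v_kh_k|\le\max_{x\in\Delta_k}|x|\,\big/\,{\rm dist}(z,E_k).
\]
So $v_k$ and $u_k=v_k+1/h_k$ are eventually uniformly bounded on
each compact subset of $\C\setminus E_k$. By Vitali's theorem, the
limit of $u_k$ given by (a) holds in all of $\C\setminus E_k$. The
limit of $v_k=u_k-1/h_k$ follows. \hfill $\Box$

\begin{lem}\label{attr}
The set $E_1$ is an attractor of the zeros of $\{Q_\bn\}$, and every
$\xi\in E_1\setminus\wt\Delta_1$ is a $1$ attraction point of these
zeros.
\end{lem}

{\bf Proof.} Every zero of $Q_\bn$ lies in $\Delta_1$. If it is not
in $\wt\Delta_1$, it is also a zero of $h_1=Q_\bn L_1/\kappa_1$,
because $L_1$ has no pole at a mass point where $Q_\bn$ vanishes.
The first claim now follows from $h_1\to1/R_1$.

Let $V$ be a closed disk centered at $\xi$ with
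$V\cap E_1=\{\xi\}$. By the argument principle, $h_1$ eventually has
as many zeros as poles in $V$. Its only possible pole there is a
simple one at $\xi$. So $Q_\bn$ eventually has at most one zero in
$V$.

To see that it has one, we use the classical quadrature argument
\cite[Section 6.1]{Sz}. We may assume that $\sigma_1$ is positive.
Fix a real polynomial $T$ that is negative on $\Delta_1\setminus V$
and has $\int T\,d\sigma_1>0$. For $|\bn|>\deg T$, the Gauss formula
for $\rho_1=\sigma_1/Q_2$, whose nodes $x_i$ are the zeros of
$Q_\bn$, is exact on $TQ_2$. It gives
$\int T\,d\sigma_1=\sum_i\lambda_iT(x_i)$ with all $\lambda_i>0$.
Hence some $x_i$ lies in $V$. \hfill $\Box$

\section{Proof of Theorem \ref{main}}

Let $M=M_\bn>0$ be the largest value taken by $|g_{k-1}|$ or $|g_k|$
on $\partial U_k$, $1\le k\le m$. By the maximum principle,
$|g_k|\le M$ outside $U_k\cup U_{k+1}$. By (\ref{ab}) and
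(\ref{lims}), $\alpha_k/M$ and $\beta_k/M$ are uniformly bounded on
$\partial U_k$. They are holomorphic on $\overline U_k$, so the same
bound holds in $U_k$. Then (\ref{rep}) and (\ref{lims}) show that
$g_k/M$ is eventually uniformly bounded on each compact subset of
\[
\Omega_k=\Cb\setminus(E_k\cup E_{k+1}).
\]

By Montel's theorem, every subsequence of $\Lambda$ has a further
subsequence along which, for all $k$, $g_k/M\to G_k$ in $\Omega_k$
and $\alpha_k/M$, $\beta_k/M$ converge in $U_k$. Passing to the
limit in (\ref{rep}), we obtain (\ref{sol}) in $U_k\setminus E_k$,
with
\[
B_k=\lim\frac{\beta_k}{2M},\qquad
A_k=\lim\frac{\alpha_k}{M}+(z-c_k)B_k.
\]
These formulas also continue each $G_k$ holomorphically to $D_k$, so
$G$ is a solution. It is nonzero by the choice of $M$, because
$\partial U_k$ is a compact subset of $\Omega_{k-1}\cap\Omega_k$.
By Lemma \ref{unique}, $G_0(\infty)\ne0$.

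Now $g_0(\infty)$ equals $1$ if $\deg\wt Q_\bn=|\bn|$, and $0$
otherwise. So along our subsequence $\deg\wt Q_\bn=|\bn|$
eventually, $1/M\to G_0(\infty)$, and $g_k\to G_k/G_0(\infty)$. This
limit is the unique solution whose first component equals $1$ at
infinity, which we denote by $G$ from now on. As it does not depend
on the subsequence, $\deg\wt Q_\bn=|\bn|$ for all but finitely many
$\bn\in\Lambda$, and
\begin{equation}\label{all}
\lim_{\bn\in\Lambda}g_k=G_k\quad\mbox{in }\Omega_k,\qquad 0\le k\le m.
\end{equation}
For $k=0$ this is (\ref{limit}), with $\mathcal{F}=G_0$ holomorphic
and without zeros in $D_0=\Cb\setminus\wt\Delta_1$.

It follows from (\ref{limit}) and Lemma \ref{attr} that $\wt Q_\bn$
eventually has no zeros outside any given neighborhood of $E_1$. By
the argument principle, $\wt Q_\bn$ and $Q_\bn$ eventually have the
same number of zeros in any small disk around a point of
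$E_1\setminus\wt\Delta_1$. By Lemma \ref{attr}, this number is one.
\hfill $\Box$

\medskip
We finish with the expression of $\mathcal{F}$ when the $p_k$ are
monic polynomials with no zeros on $\bigcup_j\Delta_j$. Glue
$D_{k-1}$ to $D_k$ crosswise along $\wt\Delta_k$, $1\le k\le m$. The
resulting compact surface $\mathcal{R}$ has $m+1$ sheets and $2m$
simple branch points, so its genus is zero. Let
$w:\mathcal{R}\to\Cb$ be a conformal bijection whose branches $w_k$
satisfy $w_0(z)=z+\mathcal{O}(1)$ at infinity. Let $Z_k$ be the list
of zeros of $p_{k+1}\cdots p_m$, repeated according to multiplicity.

By (\ref{sol}), the functions $p_{k+1}\cdots p_mG_k$ are the
branches of one meromorphic function on $\mathcal{R}$. By Lemma
\ref{unique}, its zeros are exactly the points of $Z_k$ on sheet
$k$, $0\le k<m$, and it has a pole of order $|Z_k|$ at the infinity
of that sheet and no other poles. This determines it as a rational
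function of $w$, up to a constant factor which is fixed by
$G_0(\infty)=1$. On sheet $0$ we obtain
\begin{equation}\label{formula}
\mathcal{F}(z)=\prod_{\zeta\in Z_0}\frac{w_0(z)-w_0(\zeta)}{z-\zeta}\;
\prod_{k=1}^{m-1}\prod_{\zeta\in Z_k}
\frac{w_0(z)-w_k(\zeta)}{w_0(z)-w_k(\infty)}\,.
\end{equation}
This is the expression found in \cite{LL}. In the notation of that
paper, $\varphi_0=w_0-w_1(\infty)$ and $\psi^{(k)}$ is a constant
multiple of $1/(w-w_k(\infty))$.

\begin{rmk}
Rational multipliers are covered by Theorem \ref{main} as it stands,
and $(\ref{all})$ gives the relative asymptotics of all the second
type functions. In \cite{LL} these limits are obtained by further
arguments, in Corollary $4.1$ and Section $5$.
\end{rmk}

\end{document}
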